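# The consensus phase of one-dimensional voter models with confidence threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a voter model with confidence threshold, neighbours imitate each other only if their opinions are compatible. Consensus on ℤ was previously known only when the model projects onto an ordinary voter model. We prove that, for an arbitrary opinion space, the model clusters whenever each opinion is incompatible with at most a small universal fraction of the population. The density of disagreements then has exact order $t^{-1/2}$, and a finite ring reaches consensus with a probability that tends to one with this fraction, uniformly in its size. Together with a universal fixation criterion, this locates the phase transition for homogeneous opinion spaces with concentrated distances. For the $d$-dimensional hypercube it lies at $d/2+\Theta(\sqrt d)$. We also determine exactly which finite opinion spaces cluster from every initial product law.

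## 1. Introduction

Let $V$ be a finite set, or more generally a standard Borel space, of *opinions*. Let $\sim$ be a symmetric, reflexive, measurable relation on $V$, called *compatibility*. The initial opinions $\eta_0(v)$, $v\in\mathbb Z$, are independent with law $\rho$, which is not a point mass. Each site looks at each of its two neighbours at rate one, and copies that neighbour's opinion if it is compatible with its own. In the model of Lanchier and Scarlatos [LS1], $V$ is a finite connected graph and $a\sim b$ means $\operatorname{dist}(a,b)\le\tau$.

The model *fluctuates* if almost surely every site changes opinion infinitely often. It *fixates* if almost surely every site changes opinion finitely often. It *clusters* if $P(\eta_t(u)=\eta_t(v))\to1$ for all $u,v$.

### Previous results

The best general results I know of are those of [LS1], which extend [L, LS2].

* The model fluctuates if $V$ splits into two nonempty parts such that every opinion of one part is compatible with every opinion of the other. The indicator of a part is then an ordinary voter model.
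* The model clusters if some opinion is compatible with all others. Under this assumption there is also a size-independent lower bound for the probability of consensus on finite graphs; see also [HL].
* The model fixates if certain weighted counts of initial edges are positive. It fixates for some $\rho$ of full support if the diameter exceeds $2\tau$.

The splitting condition is very restrictive. For the hypercube $\{0,1\}^d$ it requires $\tau\ge d-1$, whereas fixation was proved for $\tau\le(\frac12-\delta)d$ and $d$ large. For the Hamming graph $\{1,\dots,q\}^d$ with $q\ge3$, it holds only when all opinions are compatible. The consensus theorems for related models in which one coordinate is copied at a time [LSw, LS3] also rest on an exact structure, namely conservation of parity. The recent paper [BGHK] studies the present dynamics on the complete graph.

### New results

Put
$$\varepsilon=\sup_{a\in V}\rho\{b:b\not\sim a\},\qquad \gamma=\sup_{a\in V}\rho\{b:b\sim a\}.$$

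**Theorem 1 (consensus).** If $\varepsilon\le1/40000$, the model fluctuates and clusters. Moreover, there is $c=c(\rho)>0$ such that
$$c\,t^{-1/2}\le P(\eta_t(0)\ne\eta_t(1))\le3200\,t^{-1/2}\qquad(t\ge1).$$

The supremum defining $\varepsilon$ cannot be replaced by an average, since one rare opinion incompatible with all others prevents clustering.

**Theorem 2 (finite rings).** There is an absolute constant $C$ such that, for every $(V,\sim,\rho)$ and every $N\ge3$, the model on $\mathbb Z/N\mathbb Z$ reaches consensus with probability at least $1-C\varepsilon$.

**Theorem 3 (fixation).** If $\gamma<1/8$, the model fixates and does not cluster.

Suppose that $V$ is a metric space in which all balls of radius $\tau$ have the same mass. Theorems 1 and 3 then place the transition between two fixed quantiles of the distance between two random opinions. So the threshold is sharp whenever this distance is concentrated.

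For example, take the uniform law on $\{1,\dots,q\}^d$ with the Hamming distance. By Hoeffding's inequality, the transition is at $\tau=(1-1/q)d+O(\sqrt d)$. The choice $\tau=d-1$ is Axelrod's rule [A] that two individuals can interact if they share a feature. Here $\varepsilon=(1-1/q)^d$ and $\gamma\le d/q$, so the model clusters if $d\ge11q$ and fixates if $d<q/8$.

For the hypercube we also find the order of the second term.

**Theorem 4 (hypercube).** Let $\rho$ be uniform on $\{0,1\}^d$. The model clusters if $\tau\ge d/2+\frac52\sqrt d$. For all sufficiently large $d$, it fixates if $\tau\le d/2+\frac1{20}\sqrt d$.

The last theorem identifies the exact role of the splitting condition. The case of paths was settled in [LS2].

**Theorem 5 (all initial laws).** Let $2\le|V|<\infty$. The model clusters for every $\rho$ of full support if and only if the splitting condition holds. Otherwise the laws of full support for which it fixates form a nonempty open set.

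### Idea of the proof of Theorem 1

The descendants of a site can survive for a long time either by chance or because incompatible neighbours shield them. Those neighbours must in turn survive. We show that the shielding relations form a forest. Long survival is therefore witnessed by a tree of *distinct* ancestors, each of which does something unlikely. A product of supermartingales bounds the probability of each tree, whatever the opinions are. The sum over trees, taken over all scales at once, satisfies a quadratic matrix inequality.

The martingale property of the number of descendants was already used in [LS2]. Witness structures and negative correlation appear, in a different form, in [BGHK]. The way scales interact was suggested by the cumulative merging of Ménard and Singh [MS].

## 2. Labels and bonds

Write $\omega_x=\eta_0(x)$. Place independent rate-one Poisson processes of arrows on the directed edges of ℤ. Give each site $v$ the *label* $\ell_0(v)=v$. At an arrow $u\to v$, site $v$ takes the label of $u$ if $\omega_{\ell(u)}\sim\omega_{\ell(v)}$. Then $\eta_t(v)=\omega_{\ell_t(v)}$.

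Up to any fixed time, the edges without arrows cut ℤ into finite intervals. So the process is well defined, and it is stationary and ergodic under spatial shifts.

The map $\ell_t$ is nondecreasing. Hence label $x$ occupies an interval, whose length we denote by $L_x(t)$. The label is *alive* until the time $T_x\in(0,\infty]$ at which this interval becomes empty.

Two living labels are *neighbours* if their intervals are adjacent. They then remain neighbours until one of them dies. Neighbours with incompatible opinions form a *bond*, which is *born* when they become neighbours.

Each side of a living label is either *bonded* or *free*. Nothing happens at a bonded side. At each free side the label gains a site at rate one and loses a site at rate one. In particular, $L_x$ is a martingale, also conditionally on $\omega$.

Send unit mass from each living label to its rightmost site. The mass transport principle gives
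$$P(\ell_t(0)\ne\ell_t(1))=P(T_0>t).\tag{1}$$

**Proposition 6 (dichotomy).** Let $\theta=P(T_0=\infty)$. If $\theta=0$, the model fluctuates and clusters. If $\theta>0$, it fixates and $P(\eta_\infty(0)\not\sim\eta_\infty(1))=\theta$.

*Proof.* A nonnegative integer-valued martingale is eventually constant. So each label gains and loses sites only finitely often.

Suppose $\theta>0$. For some $K$, with positive probability label $0$ lives forever and never leaves $[-K,K]$. By ergodicity and the monotonicity of $\ell_t$, only finitely many labels ever visit a given site. Thus $\ell_t(v)$ is eventually constant. Arrows keep occurring, so distinct adjacent labels in the limit are incompatible. Now use (1).

Suppose $\theta=0$. Clustering follows from (1). Choose $B\subset V$ with $0<\rho(B)<1$. By mass transport,
$$P(\eta_t(0)\in B)=E[L_0(t);\ \omega_0\in B]=\rho(B).$$
Suppose that, with positive probability, $\eta_t(0)\in B$ for all large $t$. By ergodicity, almost surely some site has this property. Clustering then gives $P(\eta_t(0)\in B)\to1$, a contradiction. The same holds for $V\setminus B$, so the model fluctuates. ∎

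The *bond graph* has the labels as vertices, and all bonds that are ever born as edges.

**Lemma 7.** The bond graph is a forest. If $\varepsilon<1$, the bonds born before any finite time form finite components.

*Proof.* Suppose there is a cycle. If none of its labels dies, then all its bonds eventually exist simultaneously, which is impossible on a line. Otherwise, let $x$ be its first label to die. Both bonds of the cycle at $x$ exist just before $T_x$. So $x$ is bonded on both sides and cannot lose a site, a contradiction.

Now fix $t$. In both directions there are infinitely many $z$ such that $\omega_z\sim\omega_{z+1}$ and no arrow points at $z$ or $z+1$ before time $t$. For such $z$, no bond born before $t$ joins a label $\le z$ to a label $\ge z+1$. ∎

## 3. Proof of Theorem 1

### 3.1 A product inequality

A *mark* is a pair $(n,j)$ of nonnegative integers. Its *cost* is
$$\pi(n,j)=9\cdot2^{-n}\exp(-2^{j-1}).$$
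For each label $x$, define the following events.

* $E_x^\pm(0,0)$ is the sure event.
* For $n\ge1$, $E_x^\pm(n,0)$ is the event that $x$ is alive with at least one free side for a total time of at least $4^n/8$.
* For $j\ge1$, $E_x^\pm(n,j)$ is the event that $x$ occupies the site $x\pm2^{n+j-1}$ at some time before $4^n$.

**Lemma 8.** For distinct labels $x_1,\dots,x_k$, any marks $\alpha_i$ and any signs $s_i$,
$$P\Big(\bigcap_iE^{s_i}_{x_i}(\alpha_i)\ \Big|\ \omega\Big)\le\prod_i\pi(\alpha_i).$$

*Proof.* Condition on $\omega$. The *drift* of a piecewise smooth process is its time derivative plus the sum, over possible transitions, of rate times increment. Call a bounded nonnegative adapted process $M$ *admissible for $x$* if:

* its drift is nonpositive;
* it jumps only when $x$ gains or loses a site;
* it does not decrease at a gain, and does not increase at a loss.

A transition affects two labels, of which one gains and the other loses. Let $M^i$ be admissible for $x_i$. The drift of $\prod_iM^i$ is a sum of terms of the forms
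$$\operatorname{drift}(M^i)\prod_{h\ne i}M^h\qquad\text{and}\qquad\Delta M^i\,\Delta M^{i'}\prod_{h\ne i,i'}M^h .$$
All these terms are nonpositive, so the product is a supermartingale. By Fatou's lemma, it suffices to find for each event $E^\pm_x(n,j)$ an admissible $M$ with $M_0\le\pi(n,j)$ and $\liminf_tM_t\ge1$ on that event.

For the mark $(0,0)$, take $M\equiv1$.

For $(n,0)$ with $n\ge1$, put $m=2^{n-1}$. Let $A(t)$ be the time before $t$ that $x$ has spent alive with a free side. Take
$$M=\frac{L_x(2m-L_x)+2A}{m^2},$$
stopped as soon as it is at least $1$. Before stopping we have $L_x<m$, so the jumps have the required signs. Each free side contributes $-2/m^2$ to the drift, so the drift is nonpositive. Also $M_0\le4\cdot2^{-n}\le\pi(n,0)$. Since $4^n/8=m^2/2$, we have $\liminf M\ge1$ on the event.

For $(n,j)$ with $j\ge1$, take the sign $+$ by symmetry, and put $D=2^n$. Write the interval of $x$ as $(x+l,x+r]$, so that initially $l=-1$ and $r=0$. Until the time $S$ at which $r$ first equals $D$, set
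$$M=\frac{r-l}{D-l}=1-\frac{D-r}{D-l}.$$
This is linear and increasing in $r$, and concave and decreasing in $l$. It starts below $1/D$ and equals $1$ at time $S$. After $S$, set
$$M=\exp\Big(\frac{r-D}{D}-\frac{1.1\,(t-S)}{D^2}\Big).$$
Stop when $r=2^{j-1}D$, and set $M=0$ if $x$ dies before then. This process is admissible because $2(\cosh u-1)\le1.1u^2$ for $|u|\le1$. On $E_x^+(n,j)$, its final value is at least $\exp(2^{j-1}-2.1)$. Divide $M$ by this number and use $e^{2.1}<9$. ∎

### 3.2 Diagrams

A *diagram* is a finite rooted tree whose vertices are distinct integers. Each vertex $v$ carries a left mark $\alpha_v$ and a right mark $\beta_v$. A diagram also has a *type*, which is a pair of marks and need not equal the pair carried by the root. Diagrams are generated by three rules.

* **(D0)** A single vertex with marks $\alpha,\beta$ is a diagram of type $(\alpha,\beta)$.
* **(D+)** Let $n\ge1$. Take a diagram of type $(\alpha,(m,j))$ rooted at $x$, and a vertex-disjoint diagram of type $((m,j'),(n-1,0))$ rooted at $y$, where
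$$0<y-x<2^{m+j+j'+1}.$$
Adding the edge $xy$ gives a diagram of type $(\alpha,(n,0))$ rooted at $x$. All vertices keep their marks.
* **(D−)** The mirror image of (D+).

A diagram is *realized* if $\omega_u\not\sim\omega_v$ for each of its edges $uv$, and both $E_v^-(\alpha_v)$ and $E_v^+(\beta_v)$ occur for each of its vertices $v$. Its *weight* is
$$\varepsilon^{\#\text{edges}}\prod_v\min\{\pi(\alpha_v),\pi(\beta_v)\}.$$
Removing leaves one at a time shows that the conditions on the edges have probability at most $\varepsilon^{\#\text{edges}}$. Now apply Lemma 8, choosing at each vertex the event of smaller cost. This gives
$$P(\text{a given diagram is realized})\le\text{its weight}.\tag{2}$$

We next show that long survival produces a realized diagram. Put $t_0=0$, and $t_n=4^{n-1}$ for $n\ge1$. For a finite time $t\le T_x$, say that $(x,t)$ *supports the right mark* $(n,j)$ if either

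* $j=0$ and $t\ge t_n$, or
* $j\ge1$ and $E_x^+(n,j)$ occurs.

Support of left marks is defined in the same way with $E_x^-$.

Consider a bond $xy$ with $x<y$, born at time $\sigma$ across the edge $(v,v+1)$. Define $m$ by $t_m\le\sigma<4^m$. Let $j,j'\ge0$ be minimal such that $v-x<2^{m+j}$ and $y-v-1<2^{m+j'}$. If $j\ge1$, then $x$ has occupied $x+2^{m+j-1}$ by time $\sigma$, and similarly for $y$. Hence
$$\begin{gathered}(x,\sigma)\text{ supports the right mark }(m,j),\\ (y,\sigma)\text{ supports the left mark }(m,j'),\\ 0<y-x<2^{m+j+j'+1}.\end{gathered}\tag{3}$$

Let $C^+(x,t)$ be the set of labels reached from $x$ by a nontrivial self-avoiding path of bonds born strictly before $t$, with first step to the right. Define $C^-(x,t)$ with first step to the left. These sets are finite by Lemma 7.

**Lemma 9.** Suppose that $(x,s)$ supports the left mark $\alpha$ and $(x,t)$ supports the right mark $\beta$. Then there is a realized diagram of type $(\alpha,\beta)$, rooted at $x$, with vertices in $\{x\}\cup C^-(x,s)\cup C^+(x,t)$.

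*Proof.* We use induction on $|C^-(x,s)|+|C^+(x,t)|$. If both $E_x^-(\alpha)$ and $E_x^+(\beta)$ occur, use (D0).

Otherwise, by symmetry, suppose that $E_x^+(\beta)$ fails. Then $\beta=(n,0)$ with $n\ge1$, and $t_n\le t\le T_x$. Since $t_n-t_{n-1}\ge4^n/8$, at some time in $(t_{n-1},t_n)$ the label $x$ has no free side. Let $y$ be its right neighbour at that time. The bond $xy$ was born at a time $\sigma<t$, and $T_y>t_{n-1}$. Take $m,j,j'$ from (3).

Apply the induction hypothesis twice:

* to $x$, with times $s,\sigma$ and marks $\alpha,(m,j)$;
* to $y$, with times $\sigma,t_{n-1}$ and marks $(m,j'),(n-1,0)$.

Both applications are allowed. Indeed, since the bond graph is a forest, the sets $C^+(x,\sigma)$, $C^-(y,\sigma)$ and $C^+(y,t_{n-1})$ are disjoint subsets of $C^+(x,t)\setminus\{y\}$.

The two resulting diagrams lie in different components of the bond forest with the edge $xy$ removed. So they are vertex-disjoint, and (D+) joins them into the required diagram. ∎

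### 3.3 Summing over diagrams

Let $Z(\alpha,\beta)$ be the total weight of the diagrams of type $(\alpha,\beta)$ with a given root. Define a nonnegative infinite matrix $H$ and its norm by
$$H(n,n')=2^{(n+n')/2}\sum_{j,j'\ge0}2^{j+j'}Z\big((n,j),(n',j')\big),\qquad\|H\|=\sup_n\sum_{n'}H(n,n').$$
This norm is submultiplicative.

**Lemma 10.** If $\varepsilon\le1/40000$, then $\|H\|\le3200$.

*Proof.* Define $Z_k$ and $H_k$ using only diagrams with at most $k$ edges. For $a,b>0$, summing two geometric series gives
$$\sum_{i\in\mathbb Z}\min\{2^{i/2}a,\,2^{-i/2}b\}\le\frac{2\sqrt{ab}}{1-2^{-1/2}}<7\sqrt{ab}.$$
Since $Z_0(\alpha,\beta)=\min\{\pi(\alpha),\pi(\beta)\}$, it follows that
$$\|H_0\|\le63\Big(\sum_{j\ge0}2^j\exp(-2^{j-2})\Big)^2<63\cdot5^2<1600.$$

The contribution of rule (D+) to $Z_{k+1}(\alpha,(n',0))$ is at most
$$\varepsilon\sum_{m,j,j'}2^{m+j+j'+1}\,Z_k\big(\alpha,(m,j)\big)\,Z_k\big((m,j'),(n'-1,0)\big).$$
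Here we counted the choices of $y$ and dropped the disjointness requirement. Rule (D−) is symmetric. Therefore
$$H_{k+1}(n,n')\le H_0(n,n')+2\sqrt2\,\varepsilon\big[H_k^2(n,n'-1)+H_k^2(n-1,n')\big],$$
where $H_k^2$ is the matrix square and entries with a negative index are zero. Thus
$$\|H_{k+1}\|\le1600+6\varepsilon\|H_k\|^2.$$
Since $6\cdot3200^2/40000=1536<1600$, induction gives $\|H_k\|\le3200$. Let $k\to\infty$. ∎

### 3.4 Conclusion

Given $t>0$, choose $n$ with $t_n\le t<4^n$. If $T_0>t$, then $(0,t)$ supports the mark $(n,0)$ on both sides. By Lemma 9, (2) and Lemma 10,
$$P(T_0>t)\le Z\big((n,0),(n,0)\big)\le2^{-n}H(n,n)\le3200\,t^{-1/2}.\tag{4}$$
With (1) and Proposition 6, this proves the upper bound, fluctuation and clustering.

For the lower bound, choose $B$ with $0<\rho(B)<1$ and put
$$Y_t=\sum_{x=1}^N\mathbf 1\{\omega_x\in B\}L_x(t).$$
This is a martingale with mean $N\rho(B)$. Its jumps have size one, and their rate is at most four times the number of living labels in $[1,N]$. By (4),
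$$\operatorname{Var}Y_t\le N(1+25600\sqrt t).$$
Take $N=\lceil K\sqrt t\rceil$ with $K=K(\rho)$ large. Chebyshev's inequality gives $P(Y_t=0)\le1/4$ for $t\ge1$, and the same holds with $V\setminus B$ in place of $B$.

So, with probability at least $1/2$, some living label in $[1,N]$ has a right neighbour with a different opinion. Mass transport gives $P(\eta_t(0)\ne\eta_t(1))\ge1/(2N)$. This proves Theorem 1. ∎

**Remark (variable rates).** Suppose that compatible opinions interact at symmetric rates in $[\kappa,1]$ that depend on the two opinions. In Lemma 8, use $(L_x(2m-L_x)+2\kappa A)/(\kappa m^2)$ for the marks $(n,0)$, and divide all costs by $\kappa$. The same proof gives Theorem 1 for $\varepsilon\le\kappa/40000$, with upper constant $3200/\kappa$.

## 4. Proof of Theorem 2

Define $\widetilde H$ like $H$, with $4^{j+j'}$ in place of $2^{j+j'}$. It satisfies the same recursive inequality, and $\sum_j4^j\exp(-2^{j-2})<\infty$. Hence there are absolute constants $K$ and $\varepsilon_1\le1/(4K)$ such that $\|\widetilde H\|\le K$ whenever $\varepsilon\le\varepsilon_1$. Taking $C\ge1/\varepsilon_1$, we may assume $\varepsilon\le\varepsilon_1$.

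Run the label process on the ring, and measure positions in its periodic lift to ℤ. Stop all processes if only one label is left, in which case there is consensus. Lemma 8 and (2) hold, with the same proofs, for labels that are distinct modulo $N$.

If there is no consensus, the process ends with $k\ge2$ labels
$$x_1<\dots<x_k<x_{k+1}:=x_1+N,\qquad 0\le x_1<N,$$
in which each $x_i$ is bonded to $x_{i+1}$. Number them so that the last gap is a largest one.

By the proof of Lemma 7, a cycle of the bond multigraph on the ring contains no label that dies. Removing the $k$ final bonds therefore leaves a forest in which $x_1,\dots,x_k$ lie in different components.

Let $n_*$ be minimal with $2^{n_*}\ge N$. Give the bond $x_ix_{i+1}$ the numbers $(m_i,j_i,j_i')$ from (3). If $m_i>n_*$, replace them by $(n_*,0,0)$, for which (3) still holds. Put $r_i=2^{m_i+j_i+j_i'+1}$. Then $x_{i+1}-x_i<r_i$, and in particular $r_k\ge N/k$.

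Apply Lemma 9 to $x_i$, with $s$ and $t$ equal to the birth times of its left and right final bonds. The proof uses no final bond, so it takes place within the forest. We obtain disjoint realized diagrams of types $((m_{i-1},j'_{i-1}),(m_i,j_i))$, with indices modulo $k$. Together with $k-1$ of the final bonds they form a tree. As in (2), the probability of a given such tree is at most $\varepsilon^{k-1}$ times the product of the weights of the diagrams.

There are $N\le k^2r_k^2/N$ choices for $x_1$, and at most $r_i$ choices for the $i$th gap when $i<k$. Summing over positions, marks and diagrams gives
$$P(\text{no consensus})\le\sum_{k\ge2}\varepsilon^{k-1}k^22^{k+1}\sum_{m\le n_*}\frac{2^m}{N}\,\widetilde H^k(m,m)\le\sum_{k\ge2}k^22^{k+3}K^k\varepsilon^{k-1}.$$
The last step uses $\sum_{m\le n_*}2^m<4N$. Since $2K\varepsilon\le1/2$, the final sum is at most $C\varepsilon$. ∎

## 5. Fixation and the hypercube

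### Proof of Theorem 3

The count below is of the kind used for Catalan percolation [GK]. Call a pair $u<v$ *erasable* if $v=u+1$, or if there is $z\in(u,v)$ such that the pairs $(u,z)$ and $(z,v)$ are erasable and $\omega_z$ is compatible with $\omega_u$ or $\omega_v$.

Any two labels that ever become neighbours form an erasable pair. This follows by induction, taking for $z$ the last label between them to die.

Let $n=v-u-1$. The number of recursive choices of the points $z$ is a Catalan number, which is at most $4^n$. There are $2^n$ choices of the compatible endpoints. Revealing the opinions in the order of the recursion shows that each choice has probability at most $\gamma^n$. So the pair is erasable with probability at most $(8\gamma)^n$.

Since $\sum_nn(8\gamma)^n<\infty$, almost surely only finitely many erasable pairs satisfy $u<0<v$. If all labels died, there would be infinitely many such pairs. Thus $\theta>0$, and Proposition 6 applies. ∎

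### Proof of Theorem 4

If $\tau\ge d/2+\frac52\sqrt d$, Hoeffding's inequality gives $\varepsilon\le e^{-25/2}<1/40000$, and Theorem 1 applies.

Now let $\tau\le d/2+\sqrt d/20$. We use the weight method of [BG, LS1], with a quadratic correction and an extra gain when two mobile interfaces collide.

Run the label process on the segment $\{1,\dots,N\}$. Condition on its history up to some time, and on the Hamming distances of all pairs that have been neighbours. Then the differences modulo 2 between the opinions of consecutive living labels are independent and uniform on their Hamming spheres (compare [LS1]).

This holds initially, and we check that it is preserved. The transition rates depend only on the conditioned information. When an interior label dies, two differences are replaced by their sum. The law of the sum is invariant under permutations of coordinates, so it is uniform on its sphere given its Hamming weight.

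To a pair of neighbours at distance $s$, assign
$$u=\frac{2s-d}{\sqrt d},\qquad w(s)=1-2.2\cdot\mathbf 1\{s\le\tau\}-\frac{u^2}{200}.$$
When an interior label dies, two distances $s,s'$ with $\min(s,s')\le\tau$ are replaced by $s''=s+s'-2X$. Here $X$ is the size of the intersection of independent uniform subsets of $\{1,\dots,d\}$ of sizes $s$ and $s'$. The hypergeometric moment formulas give
$$Eu''=-\frac{uu'}{\sqrt d},\qquad\operatorname{Var}u''=\frac{(d-u^2)(d-u'^2)}{d(d-1)}.$$
Since $u^2,u'^2\le d$, we get $E(u'')^2\le\min(u^2,u'^2)+2$. Hence
$$Ew(s'')-w(s)-w(s')\ge2.2\cdot\mathbf 1\{s,s'\le\tau\}+R,$$
where
$$R=1.2-2.2\,P(s''\le\tau)+\frac{\max(u^2,u'^2)-2}{200}.$$

We claim that $R\ge0$ for large $d$. This is immediate if $\max(u^2,u'^2)\ge202$. Otherwise, by the hypergeometric central limit theorem, $u''$ is asymptotically standard normal, uniformly in such $s,s'$. The standard normal distribution function at $0.1$ is $0.5398\ldots$, so
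$$P(s''\le\tau)\le P(u''\le0.1)\le0.54$$
for large $d$. Then $R\ge1.2-1.188-0.01>0$.

Let $W_t$ be the total weight at time $t$. It changes only at deaths. The death of an extreme label removes a negative weight. By the claim, every other death has nonnegative expected gain, and the expected gain is at least $2.2$ if both sides of the dying label are free.

Put $p=P(\omega_0\sim\omega_1)$, so that $p\le0.54$ for large $d$. Initially the mean weight per edge is $0.995-2.2p$.

A label $x$ dies with both sides free if it is compatible with both $x-1$ and $x+1$, and the first arrow pointing into $\{x-1,x,x+1\}$ points at $x$. For $3\le x\le N-2$, this happens by time $t$ with probability $p^2(1-e^{-6t})/3$.

Since $w\le1$, the number of living labels is at least $W_t$. At a fixed time, the processes on the segment and on ℤ agree between any two edges of the segment that carry no arrows. Letting $N\to\infty$ and then $t\to\infty$, we obtain
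$$\theta\ge0.995-2.2p+\frac{2.2}{3}p^2>0.02\qquad(0\le p\le0.54).$$
Proposition 6 gives fixation. ∎

## 6. Proof of Theorem 5

Let $G$ be the graph on $V$ whose edges are the incompatible pairs. The splitting condition says exactly that $G$ is disconnected. In that case, for $\rho$ of full support, the indicator of a component is a nondegenerate voter model, so the model fluctuates [LS1]. By Proposition 6 it also clusters.

For connected $G$ we use the following stability statement.

**Lemma 11.** Suppose the model fixates under $\rho$, and the support $S$ of $\rho$ induces a connected subgraph of $G$ with $|S|\ge2$. Let $V'\supseteq S$ be such that every element of $V'$ is incompatible with some element of $S$. Then the model fixates under every law $\rho'$ on $V'$ sufficiently close to $\rho$.

The theorem follows from the lemma. Start with a law on two incompatible opinions, under which no opinion ever changes. Add the other opinions one at a time, each with small positive mass, keeping the support connected in $G$. This gives a fixating law of full support. Taking $S=V'=V$ gives openness.

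*Proof of Lemma 11.*

**Step 1: a permanent word.** By Proposition 6, there are $a\in S$ and a time $s$ such that, with positive probability under $\rho$,
$$\eta_t(0)=a\not\sim\eta_t(1)\quad\text{for all }t\ge s.$$
On this event, the sites $v\le0$ evolve after time $s$ as the model on a half-line. We can choose $n$ and a word $z$ such that, still with positive probability, no arrow crosses the edge $(-n-1,-n)$ before time $s$ and $\eta_s$ equals $z$ on $[-n,0]$.

Now consider the model on $(-\infty,0]$. Keep the initial opinions and arrows in $(-\infty,-n-1]$, and all arrows after time $s$. Require that the initial word on $[-n,0]$ is $z$, and that there are no arrows within $[-n-1,0]$ before time $s$. These requirements have positive probability and are independent of the data we kept. Hence the half-line model has opinion $a$ at its endpoint for all times with positive probability.

Let $w=w_1\dots w_m$ be a walk in $G$ from $a$ to $a$ whose set of vertices is $S$. Place it on $[1,m]$, and use independent copies of the half-line event on $(-\infty,1]$ and, by reflection, on $[m,\infty)$. This shows that
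$$P_\rho(\eta_t=w\text{ on }[1,m]\text{ for all }t)>0.\tag{5}$$

**Step 2: counting losses.** Call an edge of ℤ *active* if its two opinions are distinct and compatible. Let $\lambda_\rho(t)$ be the density of active edges at time $t$. Call an opinion change at $v$ a *loss* if neither edge at $v$ is active afterwards.

No opinion change increases the number of active edges, and a loss decreases it. By translation invariance, the expected number of losses at a given site after time $t$ is at most $\lambda_\rho(t)$. The same holds for $\rho'$.

Put $c=(2m)^{-m}$. Fixation under $\rho$ gives $\lambda_\rho(t)\to0$. Local probabilities at a fixed time are continuous in the initial law, by the construction in Section 2. So by (5) there is a time $t$ such that, for all $\rho'$ close to $\rho$,
$$m\,\lambda_{\rho'}(t)<c\,P_{\rho'}(\eta_t=w\text{ on }[1,m]).\tag{6}$$

Suppose the model does not fixate under such a $\rho'$. Then it fluctuates, by Proposition 6. On the event in (6), consider the first opinion change in $[1,m]$ after time $t$. It occurs at an endpoint. By symmetry, say that site $1$ takes an opinion $b\sim w_1$.

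Let $k\ge2$ be minimal with $w_k\not\sim b$. Such a $k$ exists by the assumption on $V'$. For $2\le i<k$ we have $b\sim w_i$. We also have $b\ne w_i$, because $b\sim w_{i-1}\not\sim w_i$.

With conditional probability at least $c$, the next $k-2$ arrows pointing into $[1,m]$ are
$$1\to2,\ \dots,\ (k-2)\to(k-1).$$
Site $k-1$ then takes opinion $b$, and this change is a loss. If $k=2$, the first change is already a loss.

The expected number of losses in $[1,m]$ after time $t$ is therefore at least the right side of (6). It is also at most the left side, a contradiction. ∎

## 7. What remains open

The constants are not optimized. Small examples, such as the dodecahedron with $\tau=3$ from [LS1], remain undecided. I do not prove monotonicity in $\tau$, so a unique critical value inside the window of Theorem 4 is not established. In Axelrod's original dynamics only one feature is copied at a time. Lemma 7 does not apply there, and the conjecture of clustering for $d>q\ge3$ [LSw] is not proved here.
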